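\documentclass[a4paper,12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}
\setlist[enumerate]{itemsep=0pt,label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ham}{\operatorname{Ham}}
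\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hnorm}[1]{[\![#1]\!]}

\begin{document}

\title{A non-linear sewing lemma in Hofer's metric:\\ Hamiltonian flows below the Lyons threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a rough differential equation with Hamiltonian vector fields has a canonical flow well below the regularity needed for the uniqueness, or even the existence, of its solutions. This flow lives in the completion of the group of Hamiltonian diffeomorphisms for Hofer's metric. On any closed symplectic manifold and for any $p>1$, the universal limit theorem holds in this metric for $p$-rough paths and Hamiltonians of class $\cC^\gamma$ if and only if $\gamma>\max\{p-1,2-2/p\}$. The classical theory asks for $\gamma>p+1$. The limit carries a relation on the manifold which every smooth approximation has to approach, and this gives a selection principle. We also prove that the regularizations of the incompressible Kraichnan model on a surface converge in Hofer's metric for every positive H\"older exponent of the velocity, although the model has no flow of maps.
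\end{abstract}

\section{Introduction}

Let $\bx$ be a $p$-rough path. By the universal limit theorem of T.~Lyons \cite{lyons}, the Rough Differential Equation (RDE)
\begin{equation}\label{eq:rde}
\vd y_t=\sum_{i=1}^\ell V_i(y_t)\vd\bx^i_t
\end{equation}
generates a flow, which is the limit of the flows of its smooth approximations, when the vector fields $V_i$ have more than $p$ derivatives. With more than $p-1$ derivatives solutions still exist. The examples of A.M.~Davie, given for $p<3$, show that neither exponent can be lowered \cite{davie,FV}.

The flow may be built directly, by composing approximations over short time intervals \cite{davie,FV,bailleul}. A.~Brault and A.~Lejay \cite{BL1,BL2} turned this procedure into a non-linear sewing lemma for \emph{almost flows}. Its difficulty is that an error made at one step is amplified by all the following ones. In \cite{BL2}, convergence is therefore derived from a uniform Lipschitz (UL) bound on the iterated products, which follows from a $4$-points control and costs one more derivative. Without such a bound a measurable flow can be selected \cite{BL1}, but nothing distinguishes it from the other ones. What the approximations converge to below the Lyons threshold is then left open. For random drivers, the threshold can be lowered by probabilistic arguments; see \cite{MM} for fractional Brownian motion and elliptic coefficients.

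In this article we answer this question, for every rough path and without ellipticity, when $V_i=X_{H_i}$ are Hamiltonian vector fields on a closed symplectic manifold $M$. We measure errors with Hofer's metric. As it is bi-invariant, errors are never amplified. As it only involves the uniform norm of the Hamiltonians, they are small under weak assumptions. The limit belongs to the completion $\GG$ of the Hamiltonian group, whose elements need not be maps. We obtain the following results.

First, the universal limit theorem holds in $\GG$ as soon as $H_i\in\cC^\gamma$ with
\begin{equation}\label{eq:gammap}
\gamma>\gamma_p:=\max\Big\{p-1,\;2-\frac2p\Big\}
\end{equation}
(Theorem~\ref{thm:ult}). For $p\geq2$ this is two derivatives less than the classical theory needs for uniqueness, and one less than it needs for existence. For $p<2$ the vector fields may be distributions. The result comes from a sewing lemma for general Hamiltonian drivers (Theorem~\ref{thm:sewing}), whose key is a Baker--Campbell--Hausdorff estimate for H\"older functions.

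Second, the exponent $\gamma_p$ is exact. For every $p>1$ and on every $M$, the limit theorem fails at $\gamma=\gamma_p$ (Theorem~\ref{thm:sharp}).

Third, the limit constrains actual trajectories. Each element of $\GG$ has a \emph{graph}, a compact subset of $M\times M$ which projects onto both factors and is approached by the graphs of all approximations (Theorem~\ref{thm:graph}). It follows that mere equicontinuity replaces the UL condition, and that two regularizations cannot converge uniformly to different flows. When solutions exist but are not unique, some of their endpoints are selected by every regularization (Corollary~\ref{cor:selection}).

Finally, we consider Hamiltonians which are white in time and of class $\cC^{1+\alpha}$ in space, for any $\alpha\in(0,1)$. On a surface, this is the incompressible Kraichnan model of turbulent transport. Y.~Le~Jan and O.~Raimond \cite{LJR} showed that particles starting from the same point separate in this model. We prove that its regularizations nevertheless converge in Hofer's metric, to a Brownian motion on $\GG$ (Theorem~\ref{thm:kraichnan}).

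Several of our tools come from earlier work. Sewing in a metric monoid is due to D.~Feyel, A.~de La Pradelle and G.~Mokobodzki \cite{FPM}. We use the log-ODE almost flow of \cite{bailleul} and a variant of the rough drivers of I.~Bailleul and S.~Riedel \cite{BR}. Flows of continuous Hamiltonians in symplectic completions were studied by V.~Humili\`ere \cite{humiliere}, and our graph is an analogue of the $\gamma$-support of C.~Viterbo \cite{viterbo}. For smooth functions, M.~Entov, L.~Polterovich, F.~Zapolsky and D.~Rosen \cite{EPZ,EPR} bounded the error of splitting schemes by uniform norms of iterated Poisson brackets; Lemma~\ref{lem:log} extends their estimate. A.~Dawid \cite{dawid} constructs random Hamiltonian diffeomorphisms, random walks, and measures on the completions. The exponent $2-2/p$ also appears in the theory of P.-L.~Lions, B.~Seeger and P.~Souganidis \cite{LSS,souganidis} for viscosity solutions of $\vd u=H(Du)\vd x$. To our knowledge, Hamiltonians which are distributions in time have not been treated in Hofer's metric before.

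\medskip
\noindent\textbf{Outline.} Section~\ref{sec:notations} fixes the notations and states the facts from symplectic topology that we need. Section~\ref{sec:almost} deals with almost flows in $\GG$. The sewing lemma for Hamiltonian drivers is proved in Section~\ref{sec:drivers}, and graphs are studied in Section~\ref{sec:graph}. Section~\ref{sec:rde} contains the application to RDE and the optimality of $\gamma_p$. Section~\ref{sec:kraichnan} is devoted to the Kraichnan model.

\section{Notations}\label{sec:notations}

\subsection{Controls and exponents}

We fix $T>0$ and set $\Delta:=\{(s,t):0\leq s\leq t\leq T\}$. A \emph{control} is a continuous function $\omega:\Delta\to\RR_+$ with $\omega_{t,t}=0$ and $\omega_{r,s}+\omega_{s,t}\leq\omega_{r,t}$. Given $\eta>0$, any $[s,t]$ can be cut into at most $1+\omega_{s,t}/\eta$ intervals on which $\omega\leq\eta$.

We fix $p\geq1$ and set $N:=\lfloor p\rfloor$. The exponent $\gamma_p$ of \eqref{eq:gammap} equals $2-2/p$ if $p<2$ and $p-1$ if $p\geq2$, so that $N-1\leq\gamma_p<N$. Unless otherwise stated, $\gamma\in(\gamma_p,N)$, and in particular $\gamma$ is not an integer. We set
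\begin{equation}\label{eq:theta}
\theta:=\frac{2}{2-\gamma}\ \text{ if }p<2,\qquad\theta:=\gamma+1\ \text{ if }p\geq2.
\end{equation}
The condition $\gamma>\gamma_p$ means exactly that $\theta>p$. Constants denoted by $C$ may change from line to line.

\subsection{Function spaces}

Let $M$ be a closed connected symplectic manifold of dimension $2n\geq2$. The H\"older spaces $\cC^\sigma=\cC^\sigma(M)$ are defined with a finite atlas of Darboux charts. In such a chart, the Poisson bracket and the Hamiltonian vector field $X_F$ are given by
\[
\{F,G\}=X_FG=\sum_{i=1}^n\big(\partial_{v_i}F\,\partial_{u_i}G-\partial_{u_i}F\,\partial_{v_i}G\big).
\]
We write $\ad_FG:=\{F,G\}$ and $\osc F:=\max F-\min F$.

A partition of unity and the convolution with a kernel whose moments of orders $1$ to $N$ vanish give linear operators $S_\eps:\cC^0\to\cC^\infty$, $0<\eps\leq1$, which are uniformly bounded on each $\cC^\sigma$. For non-integer $\sigma\in(0,N)$ and integer $a\geq0$, they satisfy
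\begin{equation}\label{eq:smoothing}
\begin{aligned}
\norm{S_\eps F}_{\cC^a}&\leq C\eps^{-(a-\sigma)_+}\norm{F}_{\cC^\sigma},\\
\norm{F-S_\eps F}_{\cC^a}&\leq C\eps^{\sigma-a}\norm{F}_{\cC^\sigma}\quad\text{if }a<\sigma.
\end{aligned}
\end{equation}

\begin{notation}[Lie monomials]
A \emph{monomial} of length $j$ is an iterated bracket of $j$ letters, possibly repeated. For a Lie polynomial $P$ in letters $e_1,\dots,e_\ell$ and functions $F=(F_1,\dots,F_\ell)$, we denote by $P(F)$ the function obtained by replacing $e_i$ by $F_i$ and the Lie bracket by the Poisson bracket. When the letters carry positive integer weights, the \emph{weight} of a monomial is the sum of the weights of its $j$ letters.
\end{notation}

By induction on $j\geq2$, a monomial of length $j$ evaluated at $F_1,\dots,F_j$ is, in a Darboux chart, a finite sum of terms $\pm D^{a_1}F_1\cdots D^{a_j}F_j$. Here $D^a$ stands for a partial derivative of order $a$, and
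\begin{equation}\label{eq:orders}
a_i\geq1,\qquad a_1+\dots+a_j=2j-2,\qquad\text{hence }a_i\leq j-1.
\end{equation}
Moreover, each term contains at most $j-1$ derivatives with respect to $u_1$.

\subsection{Hofer's metric}

For a Hamiltonian $K_t(z)$ which is smooth in $z$ and piecewise smooth in $t$, let $\phi^K_{t,s}$ be the flow of $X_{K_t}$ from time $s$ to time $t$. These maps form the group $\Ham$, whose product is the composition. Hofer's distance $d(\phi,\phi')$ is the infimum of $\int_0^1\osc K_t\vd t$ over all $K$ with $\phi^K_{1,0}=\phi^{-1}\phi'$. It is invariant under left and right multiplications and under inversion, and \cite{polterovich}
\begin{equation}\label{eq:hofer}
d(\phi^K_{t,s},\phi^{K'}_{t,s})\leq2\int_s^t\norm{K_r-K'_r}_\infty\vd r.
\end{equation}
We rely on the \emph{energy--capacity inequality} \cite{hofer,LM}: for each non-empty open set $U$ there is $e(U)>0$ such that
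\begin{equation}\label{eq:energy}
d(\phi,\id)\geq e(U)\quad\text{whenever }\phi\in\Ham\text{ and }\phi(U)\cap U=\emptyset.
\end{equation}
In particular, $d$ is non-degenerate.

The completion $\GG$ of $(\Ham,d)$ is a separable group with a complete bi-invariant metric. By \eqref{eq:hofer}, $\phi^K_{t,s}\in\GG$ is defined by density for every $K\in L^1([0,T],\cC^0)$, and \eqref{eq:hofer} remains true. For $F\in\cC^0$, we write $\exp(F)$ for the time-one flow of the constant Hamiltonian $F$. Thus
\begin{equation}\label{eq:exp}
d(\exp(F),\exp(G))\leq2\norm{F-G}_\infty.
\end{equation}
Approximating $K$ by step functions, we see that finite products of elements $\exp(F)$ with $F$ smooth are dense in $\GG$.

\section{Almost flows in Hofer's metric}\label{sec:almost}

We adapt the vocabulary of \cite{BL2}. Let $\omega$ be a control and $\kappa>1$.

\begin{definition}[Almost flow, flow, galaxy]
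A family $(\mu_{t,s})_{(s,t)\in\Delta}$ in $\GG$ with $\mu_{t,t}=\id$ is an \emph{almost flow} with constant $A$ if
\[
d(\mu_{t,s}\mu_{s,r},\mu_{t,r})\leq A\,\omega_{r,t}^\kappa\quad\text{for }r\leq s\leq t.
\]
It is a \emph{flow} if this holds with $A=0$. Two families $\mu$ and $\chi$ are in the same \emph{galaxy} if $d(\mu_{t,s},\chi_{t,s})\leq B\omega_{s,t}^\kappa$ for some $B$. For a partition $\pi=\{s=t_0<\dots<t_m=t\}$, the \emph{iterated product} is $\mu^\pi_{t,s}:=\mu_{t_m,t_{m-1}}\cdots\mu_{t_1,t_0}$.
\end{definition}

Bi-invariance gives
\begin{equation}\label{eq:product}
d(g_m\cdots g_1,g'_m\cdots g'_1)\leq\sum_{i=1}^md(g_i,g'_i).
\end{equation}
This inequality takes over the role of the UL condition. The next result is a form of the non-commutative sewing lemma of \cite{FPM}.

\begin{proposition}\label{prop:sewing}
The galaxy of an almost flow $\mu$ with constant $A$ contains exactly one flow $\psi$, and $d(\psi_{t,s},\mu_{t,s})\leq2^\kappa\zeta(\kappa)A\,\omega_{s,t}^\kappa$. Any family $\chi$ with $d(\chi_{t,s},\psi_{t,s})\leq B\omega_{s,t}^\kappa$ on $\Delta$ satisfies
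\begin{equation}\label{eq:rate}
d(\chi^\pi_{t,s},\psi_{t,s})\leq B\,\omega_{s,t}\max_i\omega_{t_i,t_{i+1}}^{\kappa-1}.
\end{equation}
\end{proposition}

\begin{proof}
A partition of $[s,t]$ into $m\geq2$ intervals has an interior point $t_i$ with $\omega_{t_{i-1},t_{i+1}}\leq2\omega_{s,t}/(m-1)$. By \eqref{eq:product}, removing it moves the iterated product by at most $A(2\omega_{s,t}/(m-1))^\kappa$. Removing all the interior points in turn gives
\[
d(\mu^\pi_{t,s},\mu_{t,s})\leq2^\kappa\zeta(\kappa)A\,\omega_{s,t}^\kappa.
\]
If $\pi'$ refines $\pi$, we apply this bound on each interval of $\pi$ and obtain $d(\mu^{\pi'}_{t,s},\mu^\pi_{t,s})\leq C\sum_i\omega_{t_i,t_{i+1}}^\kappa$. Hence $\mu^\pi_{t,s}$ converges as the mesh goes to $0$. The limit $\psi$ is a flow and satisfies the stated bound. Inequality \eqref{eq:rate} follows from \eqref{eq:product} and $\psi^\pi=\psi$. Applied to a second flow $\chi$, it gives uniqueness.
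\end{proof}

\section{Hamiltonian rough drivers}\label{sec:drivers}

\subsection{The logarithm of a smooth flow}

For a Lipschitz path $y$ in $\RR^\ell$ and $F\in(\cC^0)^\ell$, we denote by $\phi[F,y]$ the flow of the Hamiltonian $\sum_iF_i\dot y^i_t$. The logarithm of the signature of $y$ is a Lie series in the letters $e_1,\dots,e_\ell$ \cite[Chapter~7]{FV}. We write $\log_m(y)$ for the sum of its terms of weight at most $m$.

\begin{lemma}\label{lem:log}
Let the letters have weights in $\{1,\dots,m\}$. Let $F\in(\cC^\infty)^\ell$ and let $y:[0,1]\to\RR^\ell$ be piecewise linear. Then
\[
d\big(\phi[F,y]_{1,0},\exp(\log_m(y)(F))\big)\leq C\max_P\norm{P(F)}_\infty,
\]
where $P$ ranges over the monomials with weight in $(m,m(m+1)]$. The constant depends only on $\ell$, $m$ and an upper bound for the length of $y$.
\end{lemma}

\begin{proof}
Let $L_\tau:=\log_m(y|_{[0,\tau]})$. The coefficients of $L_\tau$ are bounded by $C$, and those of $\dot L_\tau$ by $C|\dot y_\tau|$. The signature $Y_\tau$ of $y|_{[0,\tau]}$ solves $Y_\tau^{-1}\dot Y_\tau=\dot y_\tau$. By the formula for the derivative of the exponential, the Lie polynomial
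\[
Z_\tau:=\sum_{j=0}^{m-1}\frac{(-1)^j}{(j+1)!}\ad_{L_\tau}^j\dot L_\tau-\dot y_\tau
\]
has no term of weight at most $m$. Therefore $Z_\tau$ and $\ad^m_{L_\tau}\dot L_\tau$ are combinations of monomials with weight in $(m,m(m+1)]$, with coefficients bounded by $C|\dot y_\tau|$.

Set $\lambda_\tau:=L_\tau(F)$. By variation of constants, the path of diffeomorphisms $\tau\mapsto\exp(\lambda_\tau)$, which starts at $\id$, is the flow of the Hamiltonian
\[
G_\tau:=\int_0^1\dot\lambda_\tau\circ\exp(-\sigma\lambda_\tau)\vd\sigma.
\]
The $j$-th derivative of the integrand in $\sigma$ is $(-1)^j(\ad_{\lambda_\tau}^j\dot\lambda_\tau)\circ\exp(-\sigma\lambda_\tau)$. Composition with a diffeomorphism preserves the uniform norm, so Taylor's formula in $\sigma$ gives
\[
\Big\|G_\tau-\sum_iF_i\dot y^i_\tau\Big\|_\infty\leq\norm{Z_\tau(F)}_\infty+\norm{\ad_{\lambda_\tau}^m\dot\lambda_\tau}_\infty\leq C|\dot y_\tau|\max_P\norm{P(F)}_\infty.
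\]
We conclude with \eqref{eq:hofer}.
\end{proof}

For $m=1$ and a path made of two segments, we recover the known estimate (compare \cite{EPZ})
\begin{equation}\label{eq:trotter}
d\big(\exp(G)\exp(F),\exp(F+G)\big)\leq C\norm{\{F,G\}}_\infty.
\end{equation}

\subsection{A Baker--Campbell--Hausdorff estimate for H\"older functions}

\begin{notation}
We consider the graded space
\[
\fg:=\bigoplus_{k=1}^N\cC^{\gamma+1-k},\qquad[A,B]^k:=\sum_{i+j=k}\{A^i,B^j\}\quad(k\leq N).
\]
For $A=(A^1,\dots,A^N)\in\fg$, we set
\[
\hnorm{A}:=\max_k\norm{A^k}_{\cC^{\gamma+1-k}}^{1/k},\qquad\overline A:=A^1+\dots+A^N\in\cC^0.
\]
\end{notation}

If $i+j\leq N$, then $\{A^i,B^j\}\in\cC^{\gamma-\max(i,j)}\subset\cC^{\gamma+1-i-j}$. The functions entering a double bracket of weight at most $N$ are of class $\cC^2$, so the Jacobi identity holds. Thus $\fg$ is a nilpotent Banach Lie algebra. The Baker--Campbell--Hausdorff series $A*B=A+B+\frac12[A,B]+\cdots$ is a finite sum, and $\hnorm{A*B}\leq C\max(\hnorm A,\hnorm B)$.

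The next lemma shows that at the right smoothing scale, the smoothing errors and all the brackets of high weight have the same size.

\begin{lemma}\label{lem:brackets}
Let $0<r\leq1$. Set $\eps:=r^{1/(2-\gamma)}$ if $p<2$, and $\eps:=r$ if $p\geq2$. Let $P$ be a monomial in functions $F_1,\dots,F_j$, each used once, where $F_i$ has weight $k_i\leq N$ and $\norm{F_i}_{\cC^{\gamma+1-k_i}}\leq r^{k_i}$. Let $k:=k_1+\dots+k_j$.
\begin{enumerate}
\item If $k\leq N$, then $\norm{P(F)-P(S_\eps F)}_\infty\leq Cr^\theta$.
\item If $k>N$, then $\norm{P(S_\eps F)}_\infty\leq C_kr^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first $p<2$. Then $N=1$, $\gamma<1$, $k=j$ and $r^\theta=\eps^2$. In (i), the error is at most $Cr\eps^\gamma=C\eps^2$. In (ii), \eqref{eq:smoothing} and \eqref{eq:orders} bound each term by
\[
C\prod_{i=1}^kr\eps^{\gamma-a_i}=C(r\eps^{\gamma-2})^k\eps^2=C\eps^2.
\]

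Assume now $p\geq2$, so that $\gamma>1$. In (i), the order $a_i$ of the derivative falling on $F_i$ satisfies $a_i\leq j-1\leq k-k_i<\gamma+1-k_i$. Hence $D^{a_i}F_i$ and $D^{a_i}S_\eps F_i$ are bounded by $Cr^{k_i}$, and their difference by $Cr^{k_i}\eps^{\gamma+1-k}$. Replacing the factors one at a time gives the bound $Cr^k\eps^{\gamma+1-k}=Cr^\theta$.

In (ii) we have $j\geq2$. By \eqref{eq:orders}, the numbers $b_i:=a_i+k_i-2$ are non-negative and add up to $k-2$. By \eqref{eq:smoothing}, each term is bounded by $Cr^k\eps^{-E}$ with
\[
E=\sum_i\big(b_i-(\gamma-1)\big)_+\leq\big(k-2-(\gamma-1)\big)_+=k-1-\gamma.
\]
We used $\gamma-1>0$ in the inequality and $k-1\geq N>\gamma$ in the last equality. The bound is again $Cr^{\gamma+1}$.
\end{proof}

\begin{proposition}\label{prop:bch}
There is a constant $C$, depending only on $M$, $p$ and $\gamma$, such that for all $A,B\in\fg$,
\[
d\big(\exp(\overline B)\exp(\overline A),\exp(\overline{A*B})\big)\leq C\max(\hnorm A,\hnorm B)^\theta.
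\]
\end{proposition}

\begin{proof}
Let $r:=\max(\hnorm A,\hnorm B)$. If $r\geq1$, then \eqref{eq:exp} bounds the left-hand side by $Cr^N\leq Cr^\theta$.

Let $0<r<1$. Choose $\eps$ as in Lemma~\ref{lem:brackets}, and let $A_\eps,B_\eps$ be obtained by applying $S_\eps$ to each component. The function $\overline{A*B}$ is a fixed combination of monomials of weight at most $N$ in the $A^k$ and the $B^k$. By Lemma~\ref{lem:brackets}(i), replacing $(A,B)$ by $(A_\eps,B_\eps)$ changes $\overline A$, $\overline B$ and $\overline{A*B}$ by at most $Cr^\theta$ in uniform norm. By \eqref{eq:exp} and \eqref{eq:product}, it remains to bound the left-hand side for $A_\eps$ and $B_\eps$.

We apply Lemma~\ref{lem:log} with $m=N$ and $2N$ letters $e_k,e'_k$ of weight $k$, which stand for $A^k_\eps,B^k_\eps$. The path $y$ follows the vector $\sum_ke_k$ and then the vector $\sum_ke'_k$. Its flow is $\exp(\overline{B_\eps})\exp(\overline{A_\eps})$, and $\log_N(y)$ evaluates to $\overline{A_\eps*B_\eps}$. The error is at most $Cr^\theta$ by Lemma~\ref{lem:brackets}(ii).
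\end{proof}

\subsection{The non-linear sewing lemma}

\begin{definition}[Hamiltonian rough driver]
A \emph{driver} controlled by $\omega$ is a family $(\Lambda_{s,t})_{(s,t)\in\Delta}$ in $\fg$ such that
\[
\Lambda_{r,t}=\Lambda_{r,s}*\Lambda_{s,t}\quad\text{and}\quad\hnorm{\Lambda_{s,t}}\leq\omega_{s,t}^{1/p}\quad\text{for }r\leq s\leq t.
\]
\end{definition}

For $p<2$, a driver is simply the family of increments of a continuous path of finite $p$-variation in $\cC^\gamma$. From now on, $\kappa:=\theta/p>1$.

\begin{theorem}\label{thm:sewing}
Let $\Lambda$ be a driver controlled by $\omega$. Then $\mu_{t,s}:=\exp(\overline{\Lambda_{s,t}})$ is an almost flow. The unique flow $\psi=\psi[\Lambda]$ in its galaxy has the following properties, with $C$ depending only on $M$, $p$ and $\gamma$.
\begin{enumerate}
\item $d(\psi_{t,s},\mu_{t,s})\leq C\omega_{s,t}^{\theta/p}$ and $d(\psi_{t,s},\id)\leq C(\omega_{s,t}^{1/p}+\omega_{s,t})$.
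\item If $\Lambda'$ is also controlled by $\omega$ and $\delta:=\sup_\Delta\norm{\overline{\Lambda_{s,t}}-\overline{\Lambda'_{s,t}}}_\infty$, then
\[
\sup_\Delta d\big(\psi[\Lambda]_{t,s},\psi[\Lambda']_{t,s}\big)\leq C\big(\delta+\omega_{0,T}\,\delta^{1-p/\theta}\big).
\]
\item If $\Lambda^1_{s,t}=\int_s^tK_r\vd r$ with $K\in L^1([0,T],\cC^0)$, and $\norm{\Lambda^k_{s,t}}_\infty=O((t-s)^2)$ for $k\geq2$, then $\psi=\phi^K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:bch}, applied with $A=\Lambda_{r,s}$ and $B=\Lambda_{s,t}$, shows that $\mu$ is an almost flow. Proposition~\ref{prop:sewing} gives $\psi$ and the first bound in (i). With \eqref{eq:exp}, this implies the second bound when $\omega_{s,t}\leq1$. Otherwise, we cut $[s,t]$ into at most $1+\omega_{s,t}$ intervals on which $\omega\leq1$.

For (ii), we may assume $\delta>0$. We cut $[s,t]$ into at most $1+\omega_{0,T}\delta^{-p/\theta}$ intervals on which $\omega\leq\delta^{p/\theta}$. On each of them, the two flows are at distance at most $C\delta$, by (i) and \eqref{eq:exp}. We sum these errors with \eqref{eq:product}.

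For (iii), let $\pi$ be the uniform partition of $[s,t]$ with mesh $h$, and let $K^\pi$ be the step function made of the averages of $K$ on its intervals. By \eqref{eq:hofer}, \eqref{eq:exp} and \eqref{eq:product},
\[
d(\mu^\pi_{t,s},\phi^K_{t,s})\leq2\int_s^t\norm{K_r-K^\pi_r}_\infty\vd r+O(h).
\]
The right-hand side tends to $0$ with $h$, while $\mu^\pi_{t,s}\to\psi_{t,s}$.
\end{proof}

\section{The graph of a limit}\label{sec:graph}

Convergence in $\GG$ does not imply pointwise convergence. We now identify what it does imply for the points of $M$.

\begin{definition}[Graph]
The \emph{graph} $\Gamma(\psi)$ of $\psi\in\GG$ is the set of $(a,b)\in M\times M$ with the following property. For all neighborhoods $U$ of $a$ and $V$ of $b$, there is $\delta>0$ such that $\phi(U)\cap V\neq\emptyset$ for every $\phi\in\Ham$ with $d(\phi,\psi)<\delta$.
\end{definition}

The main point is that this set is not empty. We prove it by a commutator argument in the spirit of Y.~Eliashberg and L.~Polterovich \cite{EP}.

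\begin{theorem}\label{thm:graph}
Let $\psi\in\GG$, and let $(\phi_m)$ be any sequence in $\Ham$ converging to $\psi$.
\begin{enumerate}
\item The set $\Gamma(\psi)$ is compact and projects onto each factor of $M\times M$.
\item For each $(a,b)\in\Gamma(\psi)$, there are points $a_m\to a$ with $\phi_m(a_m)\to b$.
\item If $(\phi_m)$ is equicontinuous at $a$, then there is exactly one $b$ with $(a,b)\in\Gamma(\psi)$, and $\phi_m(a)\to b$. If it is equicontinuous on $M$, it converges uniformly to a map whose graph is $\Gamma(\psi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The complement of $\Gamma(\psi)$ is open by definition, and $\Gamma(\psi^{-1})$ is the transpose of $\Gamma(\psi)$. For (i), it thus suffices to treat the first projection.

Suppose that some $a$ is related to no point. For each $b$, there are open sets $U_b\ni a$ and $V_b\ni b$, and there are elements $\phi\in\Ham$ arbitrarily close to $\psi$ with $\phi(U_b)\cap V_b=\emptyset$. Let $F$ and $G$ be smooth functions supported in $U_b$ and $V_b$ respectively. For such a $\phi$, the maps $\phi\exp(F)\phi^{-1}$ and $\exp(G)$ have disjoint supports, so they commute. In the limit, $\psi\exp(F)\psi^{-1}$ commutes with $\exp(G)$.

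Cover $M$ by $V_{b_1},\dots,V_{b_k}$. Choose a smooth $F$, supported in $\bigcap_iU_{b_i}$, such that $\exp(F)$ sends some point $z$ to $z'\neq z$. Set $\xi:=\psi\exp(F)\psi^{-1}$. The centralizer of $\xi$ is a closed subgroup of $\GG$, and it contains $\exp(G)$ whenever $G$ is smooth and supported in one of the $V_{b_i}$. Any smooth $G$ is a sum $G_1+\dots+G_k$ of such functions. By \eqref{eq:trotter} and \eqref{eq:product},
\[
\exp(G)=\lim_{j\to\infty}\big(\exp(G_k/j)\cdots\exp(G_1/j)\big)^j.
\]
The centralizer therefore contains $\exp(G)$ for every smooth $G$, and is the whole of $\GG$. So $\xi$ is central, and so is its conjugate $\exp(F)$. Yet $\exp(F)$ does not commute with a Hamiltonian diffeomorphism which moves $z$ and fixes $z'$. Since $\Ham$ embeds in $\GG$ by \eqref{eq:energy}, this is a contradiction.

For (ii), given $j$, the image under $\phi_m$ of the ball $B(a,1/j)$ meets $B(b,1/j)$ for all large $m$. A diagonal argument gives the $a_m$.

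For (iii), take $b$ from (i) and $a_m$ from (ii). Equicontinuity at $a$ gives $\phi_m(a)\to b$, which also shows that $b$ is unique. On a compact space, an equicontinuous sequence which converges pointwise converges uniformly.
\end{proof}

\begin{remark}
Let $\chi$ be a family of Hamiltonian diffeomorphisms in the galaxy of a flow $\psi$. By \eqref{eq:rate} and Theorem~\ref{thm:graph}(iii), if the iterated products $\chi^\pi_{t,s}$ are equicontinuous along a sequence of partitions with vanishing mesh, then they converge uniformly along this sequence. The limit depends only on the galaxy. In \cite{BL2}, the corresponding conclusion for general almost flows is drawn from the UL condition. We do not claim a composition law for the sets $\Gamma(\psi_{t,s})$ when they are not graphs of maps.
\end{remark}

\section{Application to rough differential equations}\label{sec:rde}

\subsection{The universal limit theorem}

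In this section all the letters have weight one, and $\Sig_N(x)$ denotes the step-$N$ signature of a Lipschitz path $x$. A \emph{$p$-rough path} $\bx$ is a continuous path of finite $p$-variation in the free step-$N$ nilpotent group over $\RR^\ell$. In other words, our rough paths are weakly geometric \cite{FV}.

Let $H\in(\cC^\gamma)^\ell$. The map $e_i\mapsto(H_i,0,\dots,0)$ extends to a morphism from the free step-$N$ nilpotent Lie algebra to $\fg$. Let $\Lambda_{s,t}$ be the image of $\log\bx_{s,t}$, so that $\overline{\Lambda_{s,t}}=(\log\bx_{s,t})(H)$. By Chen's relation, $\Lambda$ is a driver, controlled by
\[
\omega_{s,t}=C\norm{H}_{\cC^\gamma}^p\norm{\bx}^p_{p\text{-var};[s,t]}.
\]
We denote its flow by $\psi[H,\bx]$. If $H\in(\cC^\gamma)^\ell$ with $\gamma\geq N$, we use any exponent in $(\gamma_p,N)$. The iterated products, and hence the flow, do not depend on this choice.

\begin{definition}[Approximation]
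Let $\gamma>0$. A sequence $(H^m,\bx^m)$ is a \emph{$(\gamma,p)$-approximation} of $(H,\bx)$ if $H^m\to H$ and $\bx^m\to\bx$ uniformly, while $H^m$ is bounded in $\cC^\gamma$ and $\bx^m$ is bounded in $p$-variation. It is \emph{smooth} if $H^m$ is smooth and $\bx^m=\Sig_N(x^m)$ with $x^m$ piecewise linear.
\end{definition}

Smooth approximations always exist. One takes $H^m=S_{1/m}H$, and piecewise linear paths close to the geodesic approximations of \cite[Chapter~8]{FV}. If $\bx$ is $1/p$-H\"older, these can be chosen bounded in $1/p$-H\"older norm.

\begin{theorem}\label{thm:ult}
Let $p\geq1$, $\gamma>\gamma_p$ and $H\in(\cC^\gamma)^\ell$.
\begin{enumerate}
\item If $x$ is Lipschitz, then $\psi[H,\Sig_N(x)]=\phi[H,x]$.
\item For every $p$-rough path $\bx$ and every $(\gamma,p)$-approximation $(H^m,\bx^m)$ of $(H,\bx)$,
\[
\sup_\Delta d\big(\psi[H^m,\bx^m]_{t,s},\psi[H,\bx]_{t,s}\big)\xrightarrow[m\to\infty]{}0.
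\]
\end{enumerate}
In particular, the classical flows of all the smooth approximations converge in Hofer's metric to the same limit.
\end{theorem}

\begin{proof}
We may assume $\gamma<N$. Point (i) is Theorem~\ref{thm:sewing}(iii).

For (ii), interpolation gives $H^m\to H$ in $\cC^{N-1}$. By \eqref{eq:orders}, monomials of length at most $N$ involve at most $N-1$ derivatives of each function. Hence $(\log\bx^m_{s,t})(H^m)\to(\log\bx_{s,t})(H)$ uniformly on $\Delta\times M$. We apply Theorem~\ref{thm:sewing}(ii) with the sum of the two controls, whose value on $[0,T]$ is bounded in $m$.
\end{proof}

\begin{remark}
The usual geometric schemes lie in the galaxy of $\psi[H,\bx]$, so they converge at the rate \eqref{eq:rate} with $\kappa=\theta/p$. Bailleul's log-ODE scheme is the almost flow $\mu$ itself. The scheme of P.~Friz and N.~Victoir is $\phi[H,y^{s,t}]$, where the path $y^{s,t}$ has step-$N$ signature $\bx_{s,t}$ and length at most $C\norm{\bx}_{p\text{-var};[s,t]}$. It lies in the galaxy by Theorems~\ref{thm:ult}(i) and~\ref{thm:sewing}(i). For $p<2$, this includes the Lie--Trotter splitting.
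\end{remark}

\subsection{Selection of solutions}

We embed $M$ in a Euclidean space and extend the fields $V_i=X_{H_i}$ linearly, by means of a tubular neighborhood. A path $y$ is a \emph{solution in the sense of Davie} of \eqref{eq:rde} if, for some control $\omega$ and some $\kappa'>1$,
\[
\Big|y_t-y_s-\sum_{k=1}^N\sum_{i_1,\dots,i_k}(V_{i_1}\cdots V_{i_k}\id)(y_s)\,\bx^{i_1\dots i_k}_{s,t}\Big|\leq C\omega_{s,t}^{\kappa'}.
\]

\begin{corollary}\label{cor:selection}
Let $\gamma>\gamma_p$, $H\in(\cC^\gamma)^\ell$, and $\Gamma_{t,s}:=\Gamma(\psi[H,\bx]_{t,s})$.
\begin{enumerate}
\item For each $a\in M$ there is $b$ with $(a,b)\in\Gamma_{t,s}$. For any such pair, every smooth approximation has trajectories whose positions at times $s$ and $t$ converge to $a$ and $b$. If the flows of a smooth approximation from $s$ to $t$ converge uniformly, then the limit has graph $\Gamma_{t,s}$.
\item If $\gamma>p$, then for each $(a,b)\in\Gamma_{t,s}$ there is a solution of \eqref{eq:rde} on $[s,t]$, in the sense of Davie, with $y_s=a$ and $y_t=b$.
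\item If $\gamma>p+1$, then $\Gamma_{t,s}$ is the graph of the classical flow of \eqref{eq:rde}.
\end{enumerate}
\end{corollary}

\begin{proof}
Point (i) combines Theorems~\ref{thm:graph} and~\ref{thm:ult}. Point (iii) follows from (i) and the classical universal limit theorem \cite[Theorem~10.26]{FV}.

For (ii), we may assume $\gamma<N+1$ and, after a time change, that $\bx$ is $1/p$-H\"older. Choose a smooth approximation which is bounded in $1/p$-H\"older norm, and let $y^m$ be the trajectories given by (i). The fields $X_{H^m_i}$ are bounded in $\cC^{\gamma-1}$ and converge in $\cC^{N-1}$. By Davie's estimate \cite[Sections~10.2--10.3]{FV}, $y^m$ satisfies the inequality above for its own equation, with $\omega_{s,t}=t-s$, $\kappa'=\gamma/p$ and $C$ independent of $m$. So $(y^m)$ is equicontinuous, and any limit point is a solution joining $a$ to $b$.
\end{proof}

\begin{example}
The selection may be strict, already for $x_t=t$. On a surface, let $H=v(u^2+v^2)^{\alpha/2}$ near the origin of a chart, with $0<\alpha<1$. The constant path $0$ is a solution. Now approximate $H$ by $v(u^2+v^2+m^{-2})^{\alpha/2}$. The velocities are uniformly bounded, and $\dot u>|u|^\alpha$ near the origin. A trajectory thus leaves $\{|u|\leq\rho\}$ for good within time $2\rho^{1-\alpha}/(1-\alpha)$. For small $t>0$, all the approximate flows displace one fixed ball around $0$, so $(0,0)\notin\Gamma_{t,0}$.
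\end{example}

\subsection{Optimality of the exponent}

We take $T=1$, five letters $e_0,\dots,e_4$, and the linear path $x^\circ_t:=te_0$.

\begin{theorem}\label{thm:sharp}
Let $p>1$, and let $M$ be any closed symplectic manifold.
\begin{enumerate}
\item There are a smooth $H$ and a smooth $(\gamma_p,p)$-approximation of $(H,\Sig_N(x^\circ))$ whose time-one flows do not converge in $\GG$.
\item For $0<\gamma<\gamma_p$, there are $H\in(\cC^\gamma)^5$ and piecewise linear paths $x^m$ such that $\Sig_N(x^m)\to\Sig_N(x^\circ)$ in the $1/p$-H\"older rough path metric, while
\[
\inf_md\big(\phi[H,x^m]_{1,0},\phi[H,x^\circ]_{1,0}\big)>0.
\]
\end{enumerate}
\end{theorem}

As in the non-standard Wong--Zakai approximations (see \cite{FO}), we insert many small loops in the path to create a bracket. Here the bracket is designed to cancel the drift along a fine family of hyperplanes, which then trap the trajectories.

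We work in a Darboux chart containing the ball $B(0,4\rho)$, and write $u:=u_1$ and $v:=v_1$. Let $g$ be smooth, supported in $B(0,3\rho)$, and equal to $\rho v$ on $B(0,2\rho)$. Let $\chi$ be smooth, supported in $B(0,4\rho)$, and equal to $1$ near the support of $g$. Set
\[
U:=B(0,\rho/4),\qquad K_\eps:=g\,\big(1-\cos(u/\eps)\big).
\]
The map $\exp(g)$ translates $U$ by $\rho$ in the direction $u$. On the other hand, $X_{K_\eps}u=(1-\cos(u/\eps))\partial_vg$ vanishes on the hyperplanes $\{u\in2\pi\eps\ZZ\}$. They are therefore invariant, and $\exp(K_\eps)$ changes $u$ by at most $2\pi\eps$. If $4\pi\eps<\rho$, the two images of $U$ are disjoint, and \eqref{eq:energy} gives
\begin{equation}\label{eq:trap}
d(\exp(K_\eps),\exp(g))\geq e(U).
\end{equation}

Let us call a smooth $R=(R_0,\dots,R_4)$ \emph{admissible} if $R_0=g$ and, in the case $p\geq2$, $R_1=\chi v$.

\begin{lemma}\label{lem:loops}
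Let $R$ be admissible and $0<\beta\leq\gamma_p$. Along some sequence $\eps\to0$, there are smooth functions $h^\eps$ with $R+h^\eps$ admissible, and piecewise linear paths $x^\eps$, such that:
\begin{enumerate}
\item $\norm{h^\eps}_{\cC^\sigma}\leq C\eps^{\beta-\sigma}$ for $0\leq\sigma\leq\beta$;
\item $d\big(\phi[R+h^\eps,x^\eps]_{1,0},\exp(g)\big)\geq e(U)/2$;
\item $\Sig_N(x^\eps)$ is bounded in $1/p$-H\"older norm and tends to $\Sig_N(x^\circ)$ uniformly. If $\beta<\gamma_p$, it converges in the $1/p$-H\"older metric.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H:=R+h^\eps$, and let $\eta\in(0,1)$ be a parameter. Constants may depend on $R$, but not on $\eta$ or $\eps$. The notation $o(1)$ refers to the uniform norm as $\eps\to0$.

\emph{Step 1: the Hamiltonians.} We define $h^\eps$, a homogeneous Lie polynomial $Q$ of degree $N+1$, a radius $r$ and an exponent $a>1$ such that
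\begin{equation}\label{eq:design}
\begin{aligned}
r^{N+1}Q(H)&=\eta^{N+1}\eps^a\big(g\cos(u/\eps)+o(1)\big),\\
r^k\norm{P(H)}_\infty&\leq C_k\eta^k\eps^a,
\end{aligned}
\end{equation}
for every monomial $P$ of length $k>N+1$ in the letters of $Q$. The components of $h^\eps$ which are not mentioned are zero. Point (i) will be clear from the formulas.

If $p<2$, then $\beta<1$. We take $Q:=[e_1,e_2]+[e_3,e_4]$, $r:=\eta\eps^{2-\beta}$, $a:=2$, and
\begin{align*}
h^\eps_1&:=\eps^\beta\chi\sin\frac v\eps,&h^\eps_2&:=\eps^\beta g\sin\frac{u+v}\eps,\\
h^\eps_3&:=\eps^\beta\chi\cos\frac v\eps,&h^\eps_4&:=\eps^\beta g\cos\frac{u+v}\eps.
\end{align*}
Then
\begin{align*}
Q(H)&=\eps^{2\beta-2}g\Big(\cos\frac v\eps\cos\frac{u+v}\eps+\sin\frac v\eps\sin\frac{u+v}\eps\Big)+O(\eps^{\beta-1})\\
&=\eps^{2\beta-2}\big(g\cos(u/\eps)+o(1)\big).
\end{align*}
Derivatives of order $j\geq1$ of the $H_i$ are $O(\eps^{\beta-j})$. By \eqref{eq:orders}, $P(H)=O(\eps^{k\beta-2k+2})$. This proves \eqref{eq:design}.

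If $p\geq2$, then $\beta\leq p-1<N$. We take $Q:=\ad_{e_1}^Ne_2$, $r:=\eta\eps$, $a:=1+\beta$, and
\[
h^\eps_2:=\eps^\beta g\,f(u/\eps),
\]
where $f$ is the translate of $\cos$ with $f^{(N)}=\cos$. Since $\ad_{H_1}=\partial_u$ near the support of $g$, we have $Q(H)=\eps^{\beta-N}(g\cos(u/\eps)+o(1))$. Each term of $P(H)$ contains at most $k-1$ derivatives in $u$. A factor $\eps^{-1}$ appears only when one of them falls on $h^\eps_2$, which itself carries $\eps^\beta$. Hence $P(H)=O(\eps^{\beta+1-k})$, and \eqref{eq:design} holds again.

\emph{Step 2: the paths.} By Chow's theorem \cite[Chapter~7]{FV}, there is a piecewise linear path $y$, in the span of the letters of $Q$, with $\log_{N+1}(y)=-Q$. Its step-$N$ signature is trivial. Set $J:=\eta^{-N-1}\eps^{-a}$, and let $\eps$ run through the values for which $J$ is an integer. On each of the $J$ intervals $[j/J,(j+1)/J]$, the path $x^\eps$ follows the segment $e_0/J$ during the first half, and then the loop $ry$ during the second half, each at constant speed. Thus
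\[
\phi[H,x^\eps]_{1,0}=\big(\phi[rH,y]_{1,0}\,\exp(g/J)\big)^J.
\]

\emph{Step 3: proof of (ii).} Lemma~\ref{lem:log} with $m=N+1$, together with \eqref{eq:design} and \eqref{eq:exp}, gives
\[
d\big(\phi[rH,y]_{1,0},\exp(-J^{-1}g\cos(u/\eps))\big)\leq J^{-1}\big(C\eta+o(1)\big).
\]
Since $\{g,g\cos(u/\eps)\}=O(\eps^{-1})$, \eqref{eq:trotter} and \eqref{eq:product} yield
\[
d\big(\phi[H,x^\eps]_{1,0},\exp(K_\eps)\big)\leq C\eta+o(1)+\frac{C}{J\eps}.
\]
We fix $\eta$ so that $C\eta\leq e(U)/4$. As $a>1$, we have $J\eps\to\infty$. Point (ii) follows from \eqref{eq:trap} for small $\eps$.

\emph{Step 4: proof of (iii).} Let $\lambda:=r+1/J$ and $\vartheta:=\lambda J^{1/p}$. We have
\[
Jr^p=\eta^{p-N-1}\eps^{p(\gamma_p-\beta)}\ \text{ if }p<2,\qquad Jr^p=\eta^{p-N-1}\eps^{\gamma_p-\beta}\ \text{ if }p\geq2.
\]
Since $p>1$, it follows that $\vartheta$ is bounded, and that $\vartheta\to0$ if $\beta<\gamma_p$. Let $D^k_{s,t}$ be the difference between the $k$-th levels of the signatures of $x^\eps$ and $x^\circ$ on $[s,t]$, for $k\leq N$.

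If $t-s\leq1/J$, both paths have length at most $C\lambda J(t-s)$ on $[s,t]$. This is bounded both by $C\lambda$ and by $C\vartheta(t-s)^{1/p}$.

If $t-s>1/J$, the two step-$N$ signatures agree between the first and the last grid points of $[s,t]$, because the loops have trivial step-$N$ signature. The two remaining pieces have length at most $C\lambda$. By Chen's relation, $|D^k_{s,t}|\leq C\sum_{j=1}^k\lambda^j(t-s)^{k-j}$, and here $\lambda\leq\vartheta(t-s)^{1/p}$.

In both cases, $|D^k_{s,t}|\leq C\lambda$ and $|D^k_{s,t}|\leq C(\vartheta+\vartheta^N)(t-s)^{k/p}$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $H^0:=(g,\chi v,0,0,0)$. For every $H$ with $H_0=g$, we have $\phi[H,x^\circ]_{1,0}=\exp(g)$.

For (i), we apply Lemma~\ref{lem:loops} with $R=H^0$ and $\beta=\gamma_p$, and we alternate the resulting approximation with the constant one.

For (ii), fix $\beta\in(\gamma,\gamma_p)$. We apply the lemma inductively with $R=H^{m-1}$ and $\eps$ small enough. This gives $H^m=H^{m-1}+h^m$ and $x^m$ such that $\Sig_N(x^m)$ is within $2^{-m}$ of $\Sig_N(x^\circ)$, $\norm{h^m}_{\cC^\gamma}\leq2^{-m}$, and
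\[
\max_i\norm{h^m_i}_\infty\sum_i\int_0^1|\dot x^{j,i}_t|\vd t\leq2^{-m}e(U)/8\quad\text{for all }j<m.
\]
Let $H:=\lim H^m\in(\cC^\gamma)^5$. By \eqref{eq:hofer}, $d(\phi[H,x^j]_{1,0},\phi[H^j,x^j]_{1,0})\leq e(U)/4$. Hence $d(\phi[H,x^j]_{1,0},\exp(g))\geq e(U)/4$ for every $j$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:energy} holds for every non-degenerate bi-invariant metric on $\Ham$ \cite{EP}. The same proof thus shows that $\gamma_p$ cannot be lowered by using such a metric dominated by Hofer's, for instance the spectral one.
\end{remark}

\section{Application to the Kraichnan model}\label{sec:kraichnan}

Let $1<\gamma_0<2$. Let $W$ be a Brownian motion with values in the closure of $\cC^\infty$ in $\cC^{\gamma_0}$, with $W_0=0$. We consider the Stratonovich equation
\[
\vd y_t=X_{\circ\mathrm{d}W_t}(y_t).
\]
On a surface, $W$ is the stream function of an incompressible velocity field which is white in time. In the Kraichnan model with exponent $\xi\in(0,2)$, the variance of $\nabla W_1(z)-\nabla W_1(z')$ is of order $|z-z'|^\xi$, so any $\gamma_0<1+\xi/2$ is allowed. For the isotropic incompressible model on the sphere, the solution constructed in \cite{LJR} is a flow of Markov kernels which is not a flow of maps.

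\begin{definition}[Regularization]
Let $\widetilde W^m$ be Brownian motions which are smooth in space, such that each pair $(W,\widetilde W^m)$ is a Brownian motion and $\EE\norm{\widetilde W^m_1-W_1}^2_{\cC^{\gamma_0}}\to0$. Let $\pi_m$ be deterministic partitions of $[0,T]$ with mesh tending to $0$, and let $W^m$ be the piecewise linear interpolation of $\widetilde W^m$ along $\pi_m$. The flows $\phi^m$ of the Hamiltonians $\partial_tW^m_t$ form a \emph{regularization}.
\end{definition}

One may take $\widetilde W^m=S_{1/m}W$. No relation is required between the cut-offs in space and in time.

\begin{theorem}\label{thm:kraichnan}
There is a random flow $\psi$ in $\GG$ such that, for every regularization,
\[
\sup_\Delta d(\phi^m_{t,s},\psi_{t,s})\xrightarrow[m\to\infty]{}0\quad\text{in probability.}
\]
The element $\psi_{t,s}$ is a function of the increments of $W$ on $[s,t]$. The flow has stationary independent increments and is almost surely H\"older continuous of any order less than $1/2$. Moreover, $t^{-1/2}d(\psi_{t,0},\id)$ converges in law to $\osc W_1$ as $t\to0$.
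\end{theorem}

\begin{proof}
Fix $1<\gamma<\gamma_0$ and $2<p<\gamma+1$. Then $N=2$ and $\gamma>\gamma_p$. With $W_{s,t}:=W_t-W_s$, we define
\[
\Lambda_{s,t}:=\Big(W_{s,t},\ \frac12\int_s^t\{W_{s,r},\mathrm{d}W_r\}\Big),
\]
and we define $\Lambda^m$ in the same way from $W^m$. The integral is taken at each point of $M$. Its It\^o and Stratonovich versions agree, because the bracket is antisymmetric. Both families satisfy the relation $\Lambda_{r,t}=\Lambda_{r,s}*\Lambda_{s,t}$.

\emph{Step 1: areas.} Let $(B,B')$ be a planar Brownian motion whose components have variances $\sigma^2$ and $\sigma'^2$ at time $1$, with any correlation. Let $a_{s,t}(B,B')$ be its L\'evy area, and let $a^\pi_{s,t}(B,B')$ be the area of its interpolation along $\pi$. By bilinearity and antisymmetry, these are the areas of two independent standard Brownian motions multiplied by a factor at most $\sigma\sigma'$. The classical estimates for the latter \cite[Chapter~13]{FV} give, for all $q<\infty$,
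\begin{equation}\label{eq:area}
\norm{a_{s,t}}_{L^q}+\norm{a^\pi_{s,t}}_{L^q}\leq C_q\sigma\sigma'(t-s),
\end{equation}
and $a^\pi_{s,t}\to a_{s,t}$ in $L^2$ as the mesh tends to $0$. In a Darboux chart, the second component of $\Lambda^m$ is
\begin{equation}\label{eq:sumareas}
\Lambda^{m,2}_{s,t}(z)=\sum_{i=1}^na^{\pi_m}_{s,t}\big(\partial_{v_i}\widetilde W^m(z),\partial_{u_i}\widetilde W^m(z)\big),
\end{equation}
and $\Lambda^2$ is given by the same formula with $a$ and $W$.

\emph{Step 2: uniform bounds.} By \eqref{eq:area}, \eqref{eq:sumareas} and bilinearity, uniformly in $m$,
\[
\norm{\Lambda^{m,2}_{s,t}(z)}_{L^q}\leq C_q(t-s),\qquad\norm{\Lambda^{m,2}_{s,t}(z)-\Lambda^{m,2}_{s,t}(z')}_{L^q}\leq C_q(t-s)|z-z'|^{\gamma_0-1}.
\]
Kolmogorov's criterion in $z$ for the second level, and Fernique's theorem for the first one, show that $\hnorm{\Lambda^m_{s,t}}$ has $L^q$ norm at most $C_q(t-s)^{1/2}$ for all $q$. The same holds for $\Lambda$.

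We now use Kolmogorov's criterion for rough paths \cite[Theorem~3.1]{FH}. Its proof needs only Chen's relation and the boundedness of the bilinear map which appears in it, here the Poisson bracket from $\cC^\gamma\times\cC^\gamma$ to $\cC^{\gamma-1}$. For a suitable version of $\Lambda$, it gives random constants $\Xi$ and $\Xi_m$, bounded in every $L^q$, such that
\[
\hnorm{\Lambda_{s,t}}\leq\Xi\,(t-s)^{1/p},\qquad\hnorm{\Lambda^m_{s,t}}\leq\Xi_m(t-s)^{1/p}\quad\text{on }\Delta.
\]
So $\Lambda$ and $\Lambda^m$ are drivers controlled by $(\Xi\vee\Xi_m)^p(t-s)$. We set $\psi:=\psi[\Lambda]$. By Theorem~\ref{thm:sewing}(iii), $\psi[\Lambda^m]=\phi^m$.

\emph{Step 3: convergence.} Fix $s$, $t$ and $z$. By \eqref{eq:area} and bilinearity, replacing $\widetilde W^m$ by $W$ in \eqref{eq:sumareas} makes an error which tends to $0$ in $L^2$. Since $a^{\pi_m}_{s,t}\to a_{s,t}$, and since the first levels clearly converge, we get $\overline{\Lambda^m_{s,t}}(z)\to\overline{\Lambda_{s,t}}(z)$ in $L^2$. By Step~2 and Chen's relation, these functions of $(s,t,z)$ are H\"older continuous, with constants which are bounded in probability. The convergence thus holds uniformly on $\Delta\times M$, in probability. Theorem~\ref{thm:sewing}(ii) gives the convergence of $\phi^m$ to $\psi$.

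\emph{Step 4: properties of the limit.} The element $\psi_{t,s}$ is the limit of the iterated products of $\exp(\overline\Lambda)$ over $[s,t]$. This gives the measurability, and the stationarity and independence of the increments. The H\"older continuity follows from Theorem~\ref{thm:sewing}(i), as $p$ may be taken arbitrarily close to $2$.

The same theorem and \eqref{eq:exp} give $d(\psi_{t,0},\exp(W_t))=O(t^{2/p})=o(t^{1/2})$ almost surely. By a theorem of D.~McDuff \cite{mcduff}, for each smooth $F$ one has $d(\exp(\tau F),\id)=\tau\osc F$ for all small $\tau>0$. By \eqref{eq:exp} and density, $\tau^{-1}d(\exp(\tau F),\id)\to\osc F$ as $\tau\to0$ for every continuous $F$. We conclude since $W_t$ has the law of $t^{1/2}W_1$.
\end{proof}

\begin{remark}
Every function on $\Ham$ which is Lipschitz for Hofer's metric converges in probability along the regularizations, to a limit which depends only on $W$. On a symplectically aspherical manifold such as the torus, this applies to the spectral invariants \cite{schwarz} and to the Floer barcodes \cite{PS}. These quantities are built from the actions of closed trajectories, yet they remain well defined when the trajectories themselves do not. Theorem~\ref{thm:sharp} concerns the pathwise theory. We do not know whether the condition $\gamma_0>1$ can be relaxed in Theorem~\ref{thm:kraichnan}.
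\end{remark}

\end{document}
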